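# Honest times and maxima of local martingales: a complete characterisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that every finite honest time is the last time of maximum of a non-negative làdlàg local supermartingale, whose relative drawdown gives the Azéma optional supermartingale. We prove the sharp form of this theorem, for finite and infinite honest times. We determine all sets on which such a supermartingale can lose mass, and the infimum of its expected loss. Li's process has the largest possible loss. We then characterise the times of maximum of local martingales in any filtration satisfying the usual conditions, with no avoidance hypothesis and no continuity assumption on the running supremum.

## 1. Previous results and what is new

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfy the usual conditions. A random time is an $\mathcal F_\infty$-measurable variable $\tau$ with values in $[0,\infty]$. It is *honest* if, for each $t$, it agrees on $\{\tau<t\}$ with an $\mathcal F_t$-measurable variable. Let
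$$Z_t=\mathbb P(\tau>t\mid\mathcal F_t),\qquad \widetilde Z_t=\mathbb P(\tau\ge t\mid\mathcal F_t),$$
taken as optional projections. Let $A$ be the dual optional projection of $1_{[\![\tau,\infty[\![}$, and $A^c$ its continuous part. Write $\overline X_t=\sup_{s\le t}X_s$.

In the following list, $L$ is a non-negative local martingale with $L_0=1$ and $L_\infty=0$.

* **Nikeghbali and Yor [NY].** If all martingales are continuous, the last times of maximum of such $L$ are exactly the finite honest times that avoid stopping times, and $Z=L/\overline L$.
* **Kardaras [K].** The same holds in a general filtration, for those $L$ that have continuous $\overline L$ and do not jump from their supremum.
* **Acciaio and Penner [AP].** The processes $L$ with continuous $\overline L$ correspond to the ends of predictable sets that avoid predictable stopping times.
* **Song [S].** If $Z_0=1$ and $Z_\infty=0$, then $Z=L/\overline L$ for some $L$ if and only if $A-\gamma$ is a local martingale for some increasing $\gamma$, null at $0$ and carried by $\{Z=1\}$. This can fail even when $\tau$ is the time of maximum of a local martingale.
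* **Li [L].** Every finite honest time satisfies
$$\widetilde Z=N/\overline N=1+n-\overline n,\qquad N=\widetilde Ze^{A^c},\quad n=\widetilde Z+A^c,$$
and is the last time of maximum of $N$.

Li's theorem is the only one of these that covers all finite honest times. However, his $N$ is only a local supermartingale: it jumps down immediately after every atom of $A$.

Theorem A below contains Li's representation as an extreme case, removes finiteness, and determines exactly which of these downward jumps are necessary. Theorem B characterises the times of maximum of local martingales, in four senses, without the continuity of $\overline L$ assumed in [NY, K, AP]. Theorem C replaces Song's existence condition by a condition on $\tau$ itself. To my knowledge these three theorems are new.

The use of $\widetilde Z$ and of làdlàg supermartingales follows [L]. Lemma 4 adapts an argument of [S] based on Skorokhod's lemma. The main new ingredients are the set $E$ below and the construction in Section 4.

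## 2. Results

### Conventions and standard facts

Local martingales and increasing processes are càdlàg. Increasing processes vanish at $0-$, except that $L_{0-}=\overline L_{0-}=L_0$ for a local martingale $L$. We set $Z_{0-}=1$ and $X_\infty=X_{\infty-}=\limsup_{t\to\infty}X_t$.

Random sets lie in $\Omega\times[0,\infty)$ and are compared up to evanescence. Statements about values at a stopping time $S$ are made on $\{S<\infty\}$. A *thin* set is a countable union of graphs of stopping times. A *predictable graph* is the graph of a predictable time that is finite with positive probability.

We use the following facts ([J, Ch. IV, in particular Lemme 4.3, and Proposition 5.1]; they are collected in [S, §§2–3]).

* $m=Z+A$ is a uniformly integrable martingale with $m_0=1$. We have $\widetilde Z=Z+\Delta A$, $\widetilde Z_+=Z$ and $Z_-={}^p1_{[\![0,\tau]\!]}$. On $(0,\infty)$, $\widetilde Z=Z_-+\Delta m$.
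* $H=\{\widetilde Z=1\}$ and $F=\{Z_-=1\}$ are respectively the largest optional and the largest predictable subset of $[\![0,\tau]\!]$. The set $H$ is closed.
* $\tau$ is honest if and only if $[\![\tau]\!]\subset H$.

We also use the general theory of processes [DM]. In particular, an optional process differs from its predictable projection only on a thin set. By the section theorems, non-negative processes with the same zero set have optional (or predictable) projections with the same zero set.

### The exit set

Let $\tau$ be honest. A *gap* is a component of the complement of $H$. Define the thin sets
$$J=\{\Delta A>0\},\qquad I=H\setminus F=\{Z_-<1=\widetilde Z\}.$$
By the definition of $A$,
$$\text{an optional set containing }[\![\tau]\!]\text{ carries }dA\text{ and so contains }J. \tag{1}$$
In particular $J=H\cap\{Z<1\}$.

Fix an integrable, adapted, pure-jump increasing process $V$ whose jump set is $I$. For example, take $V=\sum_j2^{-j}1_{[\![U_j,\infty[\![}$, where the stopping times $U_j$ exhaust $I$. Let $B$ be the compensator of $V$. Then $B_0=0$, and for predictable $\Pi$,
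$$\Pi\cap I=\emptyset\iff dB\text{ does not charge }\Pi. \tag{2}$$
The **exit set** is
$$E=\{t\in J:\ B_{t+\varepsilon}=B_t\text{ for some }\varepsilon>0\}.$$

Call a stopping time $S$ a **sure exit** if $[\![S]\!]\subset H$ and $]\!]S,T]\!]\cap H=\emptyset$ for some stopping time $T>S$. Lemma 1 shows that $E$ is thin, and that $[\![S]\!]\subset E$ exactly when $S$ is a sure exit. So $E$ does not depend on the choice of $V$.

### The sharp form of Li's theorem

We say that $X$ has its *last maximum at* $\tau$ if $X_\tau=\overline X_\tau$ and $X_t<\overline X_t$ for all $t\in(\tau,\infty]$.

Let $\mathcal S$ be the class of non-negative processes $N=M-C_-$, where $M$ is a local martingale with $M_0=1$, and $C$ is an adapted pure-jump increasing process carried by $\{N=\overline N\}$. This class contains Li's class $\mathcal N_0^*$, which also requires $\overline N$ to be continuous.

The *loss set* of $N$ is $\{N_+<N\}=\{\Delta C>0\}$. Its *total loss* is
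$$\lambda(N)=\mathbb E\sum_{t\ge0}\frac{N_t-N_{t+}}{\overline N_t}.$$
Thus $\lambda(N)=0$ exactly when $N$ is a local martingale. Let $\mathcal S(\tau)$ consist of the $N\in\mathcal S$ that have their last maximum at $\tau$ and satisfy $N_\infty=0$ on $\{\tau<\infty\}$.

**Theorem A.** *A random time $\tau$ is honest if and only if $\mathcal S(\tau)\ne\emptyset$. For honest $\tau$ the following hold.*

1. *The loss sets of the members of $\mathcal S(\tau)$ are exactly the optional sets $K$ with $E\subset K\subset J$.*
2. *For each such $K$ there are $N\in\mathcal S(\tau)$ and $n\in\mathcal S$, both with loss set $K$ and last maximum at $\tau$, such that*
$$Y:=N/\overline N=1+n-\overline n,\qquad \widetilde Z\le Y\le1,\qquad\{Y=1\}=H.$$
*Moreover $Y=\widetilde Z$ outside the gaps that begin in $J\setminus K$. For $K=J$ these processes are $N=\widetilde Ze^{A^c}$ and $n=\widetilde Z+A^c$.*
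3. *We have*
$$\inf_{N\in\mathcal S(\tau)}\lambda(N)=\mathbb P(\tau\in J,\ B_\infty=B_\tau),\qquad \max_{N\in\mathcal S(\tau)}\lambda(N)=\mathbb P(\tau\in J).$$
*Li's process attains the maximum.*

### Times of maximum of local martingales

**Theorem B.** *Let $\tau$ be a random time. Let $L$ range over the non-negative local martingales with $L_0=1$ and $L_\infty=0$ on $\{\tau<\infty\}$.*

**(a)** *Some $L$ has its last maximum at $\tau$ if and only if $\tau$ is honest and $E=\emptyset$.*

**(b)** *Some $L$ satisfies $\tau=\sup\{t\le\infty:L_t=\overline L_t\}$ if and only if $\tau$ is honest, $E$ contains no predictable graph, and every point of $E$ is a limit of strictly earlier points of $H$.*

**(c)** *Some $L$ satisfies $\tau=\sup\{t\le\infty:L_t\vee L_{t-}=\overline L_t\}$ if and only if $\tau$ is honest, $E$ contains no predictable graph, and $E\subset F$.*

**(d)** *Some $L$ satisfies $L_t<L_\tau$ for all $t\in[0,\infty]\setminus\{\tau\}$ if and only if $\tau$ is honest, $E=\emptyset$, and almost surely $A^c_s+V_s<A^c_\tau+V_\tau$ for all $s<\tau$.*

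*In (a)–(c), the conditions remain necessary when $L$ is an arbitrary real-valued local martingale.*

Honesty, $H$, $F$ and sure exits depend on $\mathbb P$ only through its null sets. This gives the following consequence.

**Corollary.** *The classes of times in (a)–(c) are invariant under equivalent changes of measure. If a real local martingale under some $\mathbb Q\sim\mathbb P$ has its last maximum at a finite time $\tau$, then so does a non-negative $\mathbb P$-local martingale vanishing at infinity.*

**Theorem C.** *Let $\tau$ be any random time. Then $Z=L/\overline L$ for a non-negative local martingale with $L_0=1$ if and only if $\mathbb P(\tau\in\Pi)=0$ for every predictable set $\Pi\subset\{Z<1\}$.*

## 3. Five lemmas

In Lemmas 1–3, $\tau$ is honest. For a stopping time $S$ with $[\![S]\!]\subset J$, put
$$D_S=\inf\{t>S:t\in H\},\qquad T_S=D_S\wedge\inf\{t>S:B_t>B_S\},$$
$$\Pi_S=\,]\!]S,D_S]\!]\cap\{B=B_S\}\cap\{Z_-<1\}.$$
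We have $D_S>S$, because $\widetilde Z_{S+}=Z_S<1$.

The set $\Pi_S$ is predictable and $dB$ does not charge it. It therefore misses $I$ by (2), and it misses $F$ by definition. Since $H$ is closed,
$$\Pi_S\cap H=\emptyset,\qquad \Pi_S\subset\,]\!]S,D_S[\![. \tag{3}$$
Also $]\!]S,T_S[\![\,\subset\Pi_S\subset\,]\!]S,T_S]\!]$. Hence $]\!]S,T_S]\!]\setminus\Pi_S$ is a predictable subset of $[\![T_S]\!]$, and
$$\Pi_S=\,]\!]S,T_S]\!]\setminus[\![T'_S]\!]\quad\text{for a predictable time }T'_S>S. \tag{4}$$

**Lemma 1.** *The set $E$ is thin. A stopping time $S$ is a sure exit if and only if $[\![S]\!]\subset E$.*

*Proof.* If $[\![S]\!]\subset J$, then $E\cap[\![S]\!]$ is the graph of the restriction of $S$ to $\{T_S>S\}\in\mathcal F_S$. So $E$ is thin.

Let $S$ be a sure exit, with $T$ as in the definition. We may assume $T\le S+1$. By (1), $A_T=A_S$. Since $Z_T\le\widetilde Z_T<1$, we get $Z_S=\mathbb E[Z_T\mid\mathcal F_S]<1$, so $[\![S]\!]\subset J$. By (2), $B_T=B_S$. Thus $[\![S]\!]\subset E$.

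Conversely, let $[\![S]\!]\subset E$, so that $T_S>S$. Take a sequence announcing $T'_S$, and let $T''$ be its first term that exceeds $S$, with $T''=\infty$ on $\{S=\infty\}$. The index of this term is $\mathcal F_S$-measurable, so $T''$ is a stopping time, and $S<T''<T'_S$. Put $T=T_S\wedge T''$. By (4), $]\!]S,T]\!]\subset\Pi_S$, and this set misses $H$ by (3). ∎

**Lemma 2.** *Let $N=M-C_-$, where $M$ is a real local martingale and $C$ is an adapted increasing process carried by $H$. Suppose $\{N=\overline N\}\subset H$. If $[\![S]\!]\subset J$, then*
$$N_t=N_{S+}+M_t-M_S<\overline N_S\qquad\text{for }S<t<D_S. \tag{5}$$
*Moreover $N_+<\overline N$ on $E$.*

*Proof.* The equality holds because $dC$ does not charge $(S,D_S)$. Suppose $N_t>x>\overline N_S$ for some $t\in(S,D_S)$. Then $u=\inf\{s>S:N_s>x\}$ lies in $(S,t]$, and right-continuity gives $N_u=\overline N_u$. This is impossible because $u\notin H$. So $\overline N_t=\overline N_S$, and $N_t<\overline N_t$ because $t\notin H$.

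Now let $S$ be a sure exit, with associated $T$. By (5),
$$1_{\{N_{S+}=\overline N_S\}}(M^T-M^S)$$
is a non-positive local martingale starting at $0$, so it vanishes. On the event $\{N_{S+}=\overline N_S\}$, however, it is strictly negative just after $S$. That event is therefore null. Lemma 1 completes the proof. ∎

**Lemma 3.** *If $N\in\mathcal S$ has its last maximum at $\tau$, then $Z\le N_+/\overline N$ and $\{N=\overline N\}=H$.*

*Proof.* Fix $s$. The local martingale $(M_t-C_s)_{t\ge s}$ starts at $N_{s+}$ and dominates $N_t\ge0$ for $t>s$. On $\{\tau>s\}$ its supremum is at least $\overline N_s$. The conditional maximal inequality gives $Z_s\le N_{s+}/\overline N_s$. Both sides are right-continuous, so the inequality holds for all $s$ simultaneously.

The optional set $\{N=\overline N\}$ thus contains $\{Z=1\}=H\setminus J$, and it contains $J$ by (1). It lies in $[\![0,\tau]\!]$, hence in $H$. ∎

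**Lemma 4.** *Let $Y=\mu-\gamma-C_-$ take values in $[0,1]$. Here $\mu$ is a local martingale with $\mu_0=1$, the processes $\gamma$ and $C$ are adapted and increasing, $\gamma_0=0$, and $d\gamma$ is carried by $\{Y=1\}$. Put*
$$\Gamma_t=e^{\gamma^c_t}\prod_{s\le t}(1+\Delta\gamma_s),\qquad n=Y+\gamma,\qquad N=Y\Gamma.$$
*Then $\overline n=1+\gamma$, $\overline N=\Gamma$, $n=\mu-C_-$, and*
$$N_t=1+\int_{(0,t]}\Gamma_-\,d\mu-\int_{[0,t)}\Gamma\,dC.$$

*Proof.* Clearly $\overline n\le1+\gamma$. If $\gamma_t=0$, equality at $t$ follows from $Y_0=1$. Otherwise let $0<\varepsilon<\gamma_t$. The set $\{s\le t:\gamma_s>\gamma_t-\varepsilon\}$ has positive $d\gamma$-measure, so it contains a point where $Y=1$. Hence $\overline n_t\ge1+\gamma_t-\varepsilon$. Since $d\Gamma=\Gamma_-d\gamma$, the same argument gives $\overline N=\Gamma$.

Let $y=Y_+=\mu-\gamma-C$. Then $y=1-\Delta C$ holds $d\Gamma$-almost everywhere. Integration by parts gives
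$$d(\Gamma y)=\Gamma_-\,dy+y\,d\Gamma=\Gamma_-\,d\mu-\Gamma_-\,dC-\Delta\Gamma\,dC=\Gamma_-\,d\mu-\Gamma\,dC.$$
Finally use $\Gamma_0y_0=1-C_0$ and $N=\Gamma y+\Gamma\Delta C$. ∎

Conversely, let $L$ be a local martingale with $L_0=1$. Then $d\overline L$ is carried by $\{L=\overline L\}$, and integration by parts gives [S, §4.1]
$$L/\overline L=\mu-\gamma,\qquad \mu=1+\int_{(0,\cdot]}\frac{dL}{\overline L_-},\qquad\gamma=\int_{(0,\cdot]}\frac{d\overline L}{\overline L_-}. \tag{6}$$

**Lemma 5.** *Let $O$ be optional, and let $C$ be an integrable adapted increasing process with $C_0=0$. Suppose $dC$ charges no predictable set disjoint from $O$. Then there is an integrable adapted increasing process $\gamma'$, null at $0$ and carried by $O$, such that $C-\gamma'$ is a martingale.*

*Proof.* For an increasing process $X$, define $\nu_X(\Pi)=\mathbb E\int1_\Pi\,dX$ on predictable sets. Let $p={}^p1_O$. The set $O\cap\{p=0\}$ is thin. Let $V'$ be a bounded adapted pure-jump increasing process with exactly this jump set.

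If $\Pi\subset\{p=0\}$ is predictable and $\nu_{V'}(\Pi)=0$, then $\Pi\cap O=\emptyset$, so $\nu_C(\Pi)=0$. By the Radon–Nikodym theorem, $1_{\{p=0\}}\nu_C=k\,\nu_{V'}$ for some predictable $k\ge0$. With $C^p$ the compensator of $C$, set
$$\gamma'=\int1_{O\cap\{p>0\}}\,p^{-1}\,dC^p+\int k\,dV'.$$
This process is carried by $O$. Taking the predictable projection of the first integrand gives $\nu_{\gamma'}=1_{\{p>0\}}\nu_C+1_{\{p=0\}}\nu_C=\nu_C$. This implies the remaining assertions. ∎

## 4. The construction

The process $1-\widetilde Z$ is the optional projection of a unit step just after $\tau$. We replace this step by a gradual increase along $dB$. The drift that this creates can be compensated by upward jumps at points of $I$, and these become jumps of the running supremum.

Let $\tau$ be honest. Fix an optional set $K$ with $E\subset K\subset J$, and a constant $c\in(0,\infty]$. On $\{\tau<\infty\}$ put
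$$b=B_\infty-B_\tau,\qquad \kappa=\begin{cases}0,&\tau\in J\setminus K,\\ c,&\text{otherwise},\end{cases}\qquad \alpha=\frac{\kappa}{\kappa+b},\qquad\beta=\frac1{\kappa+b},$$
with $(\alpha,\beta)=(1,0)$ if $\kappa=\infty$. If $\tau\in J\setminus K$, then $\tau\notin E$, so $B_t>B_\tau$ for all $t>\tau$. In particular the denominators are positive. On $\{\tau=\infty\}$ put $\alpha=\beta=0$.

Define the increasing process, in general not adapted,
$$R_t=1_{\{t\ge\tau\}}\big(\alpha+\beta(B_t-B_\tau)\big).$$
It satisfies
$$0\le R\le1,\qquad R_\infty=1_{\{\tau<\infty\}},\qquad\{R_->0\}=\,]\!]\tau,\infty[\![. \tag{7}$$

**The step at $\tau$.** Let $a$ be the dual optional projection of $\alpha1_{[\![\tau,\infty[\![}$. By the Radon–Nikodym theorem on the optional $\sigma$-field, $da=\theta\,dA$ with $\theta$ optional. On $\{\tau<\infty\}$, $\alpha$ vanishes exactly when $\tau\in J\setminus K$. Hence $\theta=0$ on $J\setminus K$, and $\theta>0$ holds $dA$-almost everywhere elsewhere.

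Write $a=a^c+C$, where $C_t=\sum_{0\le s\le t}\Delta a_s$. Then
$$\{\Delta C>0\}=K,\qquad da^c\sim dA^c,\qquad\mathbb EC_\infty=\mathbb E[\alpha1_{\{\tau\in J\}}]. \tag{8}$$

**The increase after $\tau$.** Put
$$h={}^p\big(\beta1_{]\!]\tau,\infty[\![}\big),\qquad G=\int h\,dV,\qquad\gamma=a^c+G.$$
For predictable $\varphi\ge0$,
$$\mathbb E\int\varphi\,dG=\mathbb E\int\varphi h\,dB=\mathbb E\int\varphi\,\beta1_{]\!]\tau,\infty[\![}\,dB.$$
Therefore
$$\mathbb E\int\varphi\,d(\gamma+C)=\mathbb E\int\varphi\,dR. \tag{9}$$
In particular $\mathbb E[\gamma_\infty+C_\infty]\le1$. Also $\gamma_0=0$, and $d\gamma$ is carried by $H$.

**The process $Y$.** Define
$$\mu_t=\mathbb E\big[1_{\{\tau=\infty\}}+\gamma_\infty+C_\infty\mid\mathcal F_t\big],\qquad Y=\mu-\gamma-C_-.$$
Apply (9) to $\varphi=1_{]\!]S,\infty[\![}$ for all stopping times $S$, and to $\varphi=1_{[\![S,\infty[\![}$ for all predictable times $S>0$. This gives
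$${}^o(1-R)=\mu-\gamma-C=Y_+,\qquad {}^p(1-R_-)=Y_-\ \text{ on }(0,\infty).$$
Since $\Delta C={}^o(\alpha1_{[\![\tau]\!]})$, it follows that
$$Y=1-{}^o\big(R\,1_{]\!]\tau,\infty[\![}\big). \tag{10}$$
In particular $\mu_0=Y_0=1$.

Now $1-\widetilde Z$ and $1-Z_-$ are the optional and predictable projections of $1_{]\!]\tau,\infty[\![}$. Comparing by means of (7), and setting $Y_{0-}=1$, we obtain
$$\widetilde Z\le Y\le1,\qquad\{Y=1\}=H,\qquad\{Y_-=1\}=F. \tag{11}$$
The definition of $\mu$ gives $Y_\infty=1_{\{\tau=\infty\}}$.

**The processes $N$ and $n$.** Lemma 4 applies, with $\Gamma_\infty\le e^{\gamma_\infty}<\infty$. It gives $N,n\in\mathcal S$ with
$$N/\overline N=1+n-\overline n=Y.$$
Both have loss set $K$, by (8). Both have their last maximum at $\tau$, by (11) and the value of $Y_\infty$. Moreover
$$N\in\mathcal S(\tau),\qquad\lambda(N)=\mathbb EC_\infty=\mathbb E[\alpha1_{\{\tau\in J\}}]. \tag{12}$$

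## 5. Proof of Theorem A

If $N\in\mathcal S(\tau)$, then $\{N=\overline N\}$ is an optional subset of $[\![0,\tau]\!]$ containing $[\![\tau]\!]$. So $[\![\tau]\!]\subset H$ and $\tau$ is honest. The converse follows from Section 4.

**Part 1.** Section 4 realises every optional $K$ with $E\subset K\subset J$. Conversely, let $N\in\mathcal S(\tau)$. By Lemma 3, $N=\overline N$ on $H$. Lemma 2 then shows that the loss set contains $E$. The loss set lies in $H$, and on $H$ Lemma 3 gives
$$\frac{N-N_+}{\overline N}=1-\frac{N_+}{\overline N}\le1-Z=\Delta A. \tag{13}$$
So the loss set lies in $J$.

**Part 2.** Take $c=\infty$. By (10),
$$Y-\widetilde Z={}^o\big((1-R)1_{]\!]\tau,\infty[\![}\big).$$
Let stopping times $S_k$ exhaust $J\setminus K$. The process being projected vanishes unless $\tau=S_k<\infty$ for some $k$, and in that case $D_{S_k}=\infty$. So it vanishes outside the optional set $\bigcup_k]\!]S_k,D_{S_k}[\![$, and its projection does too. This set is the union of the gaps that begin in $J\setminus K$.

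If $K=J$, then $a=A$ and $G=0$. Hence $\gamma=A^c$ and $Y=\widetilde Z$. The other assertions were proved in Section 4.

**Part 3.** By (13), $\lambda(N)\le\mathbb E\sum_t\Delta A_t=\mathbb P(\tau\in J)$. By (12), equality holds for $K=J$ and $c=\infty$, which is Li's process. For $K=J$ and finite $c$, (12) gives
$$\lambda(N)=\mathbb E\Big[1_{\{\tau\in J\}}\frac c{c+b}\Big]\longrightarrow\mathbb P(\tau\in J,\ b=0)\qquad(c\downarrow0).$$

It remains to prove the lower bound. Let $N=M-C_-\in\mathcal S(\tau)$, and let $S$ be a stopping time with $[\![S]\!]\subset J$. For $t\ge S$ consider the local martingale
$$\Xi_t=N_{S+}+\int_{(S,t]}1_{\Pi_S}\,dM=N_{S+}+M_{t\wedge T_S}-M_S-\Delta M_{T'_S}1_{\{t\ge T'_S\}},$$
where the second equality is (4). By (3) and (5), each value of $\Xi$ is $N_{S+}$, a value of $N$ on $\Pi_S$, or a limit of such values. Thus $0\le\Xi\le\overline N_S$, and $\Xi/\overline N_S$ is a bounded martingale after $S$.

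On $\{\tau=S,\ B_\infty=B_S\}$ we have $\Pi_S=(S,\infty)$, so $\Xi_\infty=N_\infty=0$. Since $N_S=\overline N_S$,
$$\frac{N_S-N_{S+}}{\overline N_S}=\mathbb E\Big[1-\frac{\Xi_\infty}{\overline N_S}\,\Big|\,\mathcal F_S\Big]\ge\mathbb P(\tau=S,\ B_\infty=B_S\mid\mathcal F_S).$$
Take expectations and sum over stopping times with disjoint graphs that exhaust $J$. ∎

## 6. Proofs of Theorems B and C

For an optional set $O$, let $O'$ be the set of limits of strictly increasing sequences in $O$. It is predictable, because $\sup\{s<t:s\in O\}$ is adapted and left-continuous in $t$. In particular $H'\subset F$.

### Necessity in B(a)–(c)

Let $L$ be a real local martingale related to $\tau$ as in (a), (b) or (c). Put
$$O=\{L=\overline L\},\qquad O_*=\{L_-=\overline L_-\}.$$
Then $O'\subset O_*$. The set $O\cup O_*=\{L\vee L_-=\overline L\}$ is closed, because $L$ is càdlàg.

In each case, on $\{\tau<\infty\}$ the time $\tau$ is the supremum of an optional subset of $[\![0,\tau]\!]$. That subset lies in the closed set $H$, so $\tau$ is honest. Also $O\subset H$, and Lemma 2 with $C=0$ gives $E\cap O=\emptyset$. Now apply (1).

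* In (a), $[\![\tau]\!]\subset O$. So $E\subset O$, and $E=\emptyset$.
* In (b), $[\![\tau]\!]\subset O\cup O'$. So $E\subset O'\subset H'\cap O_*$.
* In (c), $[\![\tau]\!]\subset O\cup O_*$. So $E\subset O_*$. Here $O_*$ is a predictable subset of $[\![0,\tau]\!]$, so $E\subset F$.

In (b) and (c) we have $E\subset O_*\setminus O\subset\{\Delta L<0\}$. Since ${}^p(\Delta L)=0$, the set $E$ contains no predictable graph.

### Sufficiency in B(a)–(c)

For (a), use Theorem A with $K=\emptyset$.

Under the conditions of (b) or (c), $E\subset F$ and $E$ contains no predictable graph. In particular $0\notin E$. Carry out Section 4 with $K=E$ and $c=\infty$. Then $C_0=0$, and $y=Y_+=\mu-\gamma-C$ satisfies $\{y=1\}=H\setminus E$. This set carries $d\gamma$, because $a^c$ is continuous and $dG$ is carried by $I$, which is disjoint from $F$.

Let $\Pi$ be predictable and disjoint from $H\setminus E$. Then $\Pi\cap F$ is a predictable subset of $E$, so it is evanescent by the predictable section theorem. Since $dC$ is carried by $E\subset F$, it does not charge $\Pi$. Lemma 5 therefore gives $\gamma'$, carried by $H\setminus E$, such that $\gamma'-C$ is a martingale.

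Apply Lemma 4, with no left-continuous term, to
$$y=(\mu+\gamma'-C)-(\gamma+\gamma').$$
We obtain a non-negative local martingale $L$ with $L_0=1$, $\overline L_\infty<\infty$ and $L/\overline L=y$. By (11),
$$\{L=\overline L\}=H\setminus E,\qquad\{L_-=\overline L_-\}=F,\qquad L_\infty=\overline L_\infty1_{\{\tau=\infty\}}.$$
The union of the first two sets is $H$, which proves (c).

For (b), we must show that $\sup(H\setminus E)=\tau$ when $\tau<\infty$. If not, then $H\cap(s,\infty)\subset E$ for some $s<\tau$. This set is non-empty, countable and locally compact. It has no isolated point, because $E\subset H'$. This contradicts Baire's theorem.

### Proof of B(d)

Put $W=A^c+V$.

*Sufficiency.* Carry out Section 4 with $K=\emptyset$ and $c=1$, and let $L=Y\Gamma$. Since $\beta>0$ on $\{\tau<\infty\}$, we have $h>0$ on $\{Z_-<1\}\supset I$. Together with (8), this gives $d\gamma\sim dW$.

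For $s<\tau$ it follows that $L_s\le\Gamma_s<\Gamma_\tau=L_\tau$. For $t>\tau$ we have $L_t=Y_t\Gamma_\tau<L_\tau$.

*Necessity.* Let $L\ge0$ have its unique maximum at $\tau$. By (a), $\tau$ is honest and $E=\emptyset$. Write $Y=L/\overline L=\mu-\gamma$ as in (6). By Lemma 3, $\{Y=1\}=H$ and $U:=Y-Z\ge0$.

All integrals below are over $(0,t]$. The Tanaka–Meyer formula for $U^+=U$ gives
$$\int1_{\{U_-=0\}}\,dU=\sum_{0<s\le t}1_{\{U_{s-}=0\}}U_s+\ell_t,$$
where $\ell$ is continuous and increasing. On $F$ we have $U_-=0$ and $U=1-Z=\Delta A$. Integrate $1_F$ against both sides and use $U=\mu-m+A-\gamma$. This shows that
$$\int1_F\,d\gamma+\int1_F\,d\ell-\int1_F\,dA^c=\int1_F\,d(\mu-m) \tag{14}$$
is a local martingale.

For rational $q\ge0$, let $\zeta_q=\inf\{t>q:A^c_t>A^c_q\}$. The integral of $1_{]\!]q,\zeta_q]\!]}$ against (14) is an increasing local martingale starting at $0$, so it vanishes. Thus, almost surely, $d\gamma$ charges none of the sets $F\cap(q,\zeta_q]$.

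Suppose $W_s=W_\tau$ for some $s<\tau$, and choose a rational $q\in(s,\tau)$. Then $\tau\le\zeta_q$ and $I\cap(q,\tau]=\emptyset$. Since $d\gamma$ is carried by $H=F\cup I$, it does not charge $(q,\tau]$. Nor does it charge $(g,q]$, where $g=\max(H\cap[0,q])$. Hence
$$L_g=\overline L_g=\overline L_\tau=L_\tau$$
with $g<\tau$, contradicting uniqueness. ∎

### Proof of Theorem C

Suppose $Z=L/\overline L$. Then $A_0=1-Z_0=0$. By (6), $A-\gamma=m-\mu$ is a local martingale, and $d\gamma$ is carried by $\{Z=1\}$. For predictable $\Pi\subset\{Z<1\}$, the process $\int1_\Pi\,dA$ is therefore an increasing local martingale starting at $0$. So $\mathbb P(\tau\in\Pi)=\mathbb E\int1_\Pi\,dA=0$.

Conversely, assume the condition. Applied to $\Pi=\{Z_0<1\}\times\{0\}$, it gives $A_0=0$. Lemma 5 with $C=A$ and $O=\{Z=1\}$ gives a process $\gamma'$. Lemma 4, applied to $Z=(m+\gamma'-A)-\gamma'$, gives $L$. ∎

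## 7. Examples

**Continuous filtrations.** If all martingales are continuous, then $I=\emptyset$, $B=0$ and $E=J$. Every loss in Li's process is then unavoidable. For finite $\tau$, Theorem B(a) reduces to the characterisation in [NY].

**Stopping times.** For a finite stopping time $\tau$, we have $H=F=[\![0,\tau]\!]$ and $E=J=[\![\tau]\!]$. No local martingale attains its last maximum at $\tau$. Representations (b) and (c) exist exactly when $[\![\tau]\!]$ contains no predictable graph.

**The last jump of a Poisson process.** Let $\sigma_1<\sigma_2<\cdots$ be the jump times of a rate-one Poisson process, in its natural filtration. Put $\sigma_0=0$, $g_t=\max\{\sigma_k:\sigma_k\le t\}$ and $\tau=g_1$. Then $Z_t=1-e^{t-1}$ on $[0,1]$, and
$$H=J=\{\sigma_k:\sigma_k\le1\},\qquad I=H\setminus\{0\}.$$
None of the martingale representations in [NY, K, AP, S] applies, and Li's process has total loss $1$.

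Take for $V$ the Poisson process stopped at time $1$. Then $B_t=t\wedge1$, so $E=\emptyset$. Section 4 gives the local martingale
$$L_t=\Big(1-e^{t-1}\,\frac{t-g_t}{1-g_t}\Big)\prod_{k\ge1:\ \sigma_k\le t}\Big(1+\frac{e^{\sigma_k-1}}{1-\sigma_{k-1}}\Big),\qquad t\le1,$$
with $L_t=0$ for $t\ge1$. Its unique maximum is at $\tau$.

**Last passage of a risk process.** This is the example from [ACJ] used in [L]. Let $X$ start at $0$, have positive linear drift and negative compound Poisson jumps, and tend to $+\infty$. In its natural filtration, let $\tau=\sup\{t:X_t\le x\}$ for a level $x>0$. Then
$$H=\{X\le x\},\qquad J=\{X=x\},\qquad I=\{X_->x\ge X\}.$$
Since $X_\tau=x$, Li's process again has total loss $1$. The set $J=\{X_-=x\}$ is predictable, lies in $\{Z<1\}$ and contains $[\![\tau]\!]$. By Theorem C, $Z$ is not of the form $L/\overline L$.

Immediately after each point of $J$, jumps back into $H$ have positive intensity. Hence $E=\emptyset$, and $\tau$ is nevertheless the last time of maximum of a non-negative local martingale vanishing at infinity. It is never the unique time of maximum of such a process, by Theorem B(d), because $A^c=0$ and $V$ is constant near $\tau$.
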